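\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Htwo}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\HPV}{\mathscr{V}^\lambda}
\newcommand{\HPD}{\mathscr{D}^\lambda}
\newcommand{\PPP}{\Pi^\lambda}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\din}{\partial_{\mathrm{in}}}

\begin{document}

\title[A short proof of anchored expansion]{A short proof of anchored
expansion for the hyperbolic Poisson Voronoi tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Paquette and Pfeffer proved that the Poisson Voronoi tessellation
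of the hyperbolic plane and its Delaunay triangulation have positive anchored
expansion at every intensity. We give a short, self-contained proof with an
explicit constant. It rests on one first moment computation and the triangle
inequality, and it needs no estimate on convex hulls or on areas of triangles.
The same argument gives anchored vertex expansion in every symmetric space of
noncompact type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,\rho)$ be an infinite, connected, locally finite rooted graph. Given a
finite set $S$ of vertices, write $\Vol_G(S)$ for its total degree,
$\partial S$ for the set of edges leaving it, and $\din S$ for the set of
vertices of $S$ that have a neighbor outside $S$. The \emph{anchored expansion
constant} is
\[
  i^*(G)=\lim_{n\to\infty}\ \inf\left\{\frac{|\partial S|}{\Vol_G(S)} :
  \rho\in S,\ S \text{ connected},\ n\le |S|<\infty\right\},
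\]
and it is the same for all choices of $\rho$. The notion goes back to
Benjamini, Lyons and Schramm \cite{BLS}. Unlike the isoperimetric constant, it
can survive the rare bad regions that a random graph contains \cite{CP}. On
graphs of bounded degree, $i^*(G)>0$ still forces simple random walk to escape
at a linear rate \cite{Virag}.

\subsection*{Hyperbolic Poisson Voronoi tessellation}

Fix $\lambda>0$ and a point $o$ of the hyperbolic plane $(\Htwo,d)$. Let
$\PPP$ consist of $o$ and the points of a Poisson process whose intensity is
$\lambda$ times hyperbolic area. Its elements are called \emph{nuclei}, and the
\emph{cell} of a nucleus $x$ is
\[
  C(x)=\{z\in\Htwo : d(z,x)\le d(z,p)\text{ for all }p\in\PPP\}.
\]
Joining two nuclei when their cells share a side gives a planar graph $\HPV$,
whose faces are the \emph{Delaunay triangles}. Joining two Delaunay triangles
when they share a side gives a $3$-regular graph $\HPD$. We reprove the main
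theorem of Benjamini, Paquette and Pfeffer on these graphs
\cite[Theorem 1.4]{BPP}.

\begin{theorem}\label{thm:main}
For every $\lambda>0$ there is a deterministic $c(\lambda)>0$ such that, almost
surely, $i^*(\HPV)>c(\lambda)$ and $i^*(\HPD)>c(\lambda)$.
\end{theorem}

The idea is as follows. Tile $\Htwo$ by congruent boxes, and cover the cells of
a large connected set $S\ni o$ by a connected family $A$ of boxes. Within a
bounded distance of $A$ there are many times more boxes than there are in $A$.
A first moment bound shows that the nonempty ones outnumber the nuclei in $A$,
and hence outnumber $S$. On the other hand, a nucleus outside $S$ that is close
to the cells of $S$ has to be close to a point of $\din S$. So $\din S$ is
large.

\subsection*{Discussion}

The tessellation was studied by Benjamini and Schramm \cite{BS} as a setting
for percolation. The proof of Theorem~\ref{thm:main} in \cite{BPP} bounds the
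area of a union of Delaunay triangles from below. This takes an enumeration of
triangulation schemes, a comparison with tree-indexed products of uniform
variables, and a delicate estimate for thin triangles. The area is then bounded
from above by the theorem of Benjamini and Eldan \cite{BE} that the convex hull
of $n$ points has volume $O(n)$.

The closest work, and the simplest earlier argument that we know, is by
Benjamini, Krauz and Paquette \cite{BKP}. They bound $|\din S|/|S|$ from below
in real hyperbolic space of any dimension, under deterministic conditions that
also hold for determinantal processes. Their argument again relies on
\cite{BE}. It also uses horoballs to relate the convex hull of $S$ to $\din S$,
separate density and vacancy bounds over the animals of a cocompact lattice,
and lemmas comparing several discretizations of $S$.

We take from \cite{BKP} the idea of covering the cells of $S$ by an animal of a
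fixed tiling. The new step is to certify that $\din S$ is large by counting
nuclei \emph{outside} the animal. This removes the convex hull theorem and the
horoball geometry altogether, and a single expectation replaces the density and
vacancy bounds. The other ingredients are not new. Union bounds over connected
sets are standard in this subject (see \cite{CP}). Our tiling is
B\"or\"oczky's (see \cite{DF}). The triangle inequality in
Lemma~\ref{lem:geometry} is used by Paquette \cite[Section 2]{Paquette}, and in
a related form in \cite[Section 3]{BKP}.

Because convex hulls play no role, the argument reaches beyond real hyperbolic
space. Say that a Riemannian manifold has \emph{positive Cheeger constant} if,
for some $h>0$, every compactly supported Lipschitz function $f$ satisfies
$\int|\nabla f|\ge h\int|f|$. Symmetric spaces of noncompact type are examples.
For those spaces, \cite{Paquette} establishes invariant nonamenability of the
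Delaunay graph. We obtain the following.

\begin{theorem}\label{thm:general}
Let $\M$ be a connected homogeneous Riemannian manifold with positive Cheeger
constant. Define $\PPP$ and its cells in $\M$ as above, and join two nuclei
when their cells intersect. There is a constant $K=K(\M,\lambda)$ such that,
almost surely, every sufficiently large finite connected set $S\ni o$ satisfies
$|S|\le K|\din S|$.
\end{theorem}

\subsection*{Open questions}

Our constant $c(\lambda)$ decays polynomially at both ends of the range of
$\lambda$, and we have not optimized it. For large $\lambda$, a typical cell
has diameter of order $\lambda^{-1/2}$, which suggests the following.

\begin{question}
Is $i^*(\HPV)$ of order $\lambda^{-1/2}$ as $\lambda\to\infty$?
\end{question}

Like the result of \cite{BKP} for Poisson points, Theorem~\ref{thm:general}
measures $S$ by its cardinality. To pass to its total degree we use planarity.

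\begin{question}
In real hyperbolic space of dimension at least three, can dense clusters of
nuclei force the degree-weighted constant $i^*$ to vanish?
\end{question}

\section{Hyperbolic Poisson Voronoi tessellation}\label{sec:hpv}

We work in the upper half-plane $\{(s,t):t>0\}$, with metric $(ds^2+dt^2)/t^2$,
area element $ds\,dt/t^2$ and $o=(0,1)$. A disk of radius $r$ has area
$2\pi(\cosh r-1)\le\pi e^r$. Both halves of Theorem~\ref{thm:main} come from
one inequality.

\begin{proposition}\label{prop:key}
There are a constant $K=K(\lambda)$ and an almost surely finite random variable
$k_0$ such that every finite connected set $S$ of vertices of $\HPV$ with
$o\in S$ and $|S|>k_0$ satisfies
\[
  |S|\le K|\din S|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:key}]
Let $e(S)$ be the number of edges of $\HPV$ with both ends in $S$. Since $\HPV$
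is simple and planar, $e(S)\le3|S|$.

\smallskip
\noindent\emph{The graph $\HPV$.} For $S$ as in the proposition,
$|\din S|\le|\partial S|$ gives
\[
  \Vol_{\HPV}(S)=2e(S)+|\partial S|\le 6|S|+|\partial S|\le(6K+1)|\partial S|.
\]

\noindent\emph{The graph $\HPD$.} Root $\HPD$ at a triangle having $o$ as a
vertex. Let $T$ be a finite connected set of triangles that contains the root,
with $|T|>2k_0$, and let $S$ be the set of their vertices. Then $S$ is
connected in $\HPV$ and contains $o$. A triangle has three sides and an edge
borders two triangles, so $3|T|\le2e(S)\le6|S|$. In particular $|S|>k_0$.

Let $x\in\din S$, and let $y\notin S$ be a neighbor of $x$. The cycle of
triangles around $x$ contains a triangle of $T$, because $x\in S$. It also
contains a triangle outside $T$, namely either one with side $xy$. Hence at
least two edges at $x$ separate a triangle of $T$ from a triangle outside $T$.
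There are $|\partial T|$ such edges in all, each with two endpoints, so
$|\din S|\le|\partial T|$. Therefore
\[
  \Vol_{\HPD}(T)=3|T|\le6|S|\le6K|\partial T|.
\]
The theorem follows with $c(\lambda)=1/(6K+2)$.
\end{proof}

\subsection{Preliminaries}

For completeness we first check the standard facts behind the description of the
two graphs in the introduction.

\begin{lemma}\label{lem:bounded}
Almost surely, every cell is bounded.
\end{lemma}

\begin{proof}
The set $W=\{z: d(z,\PPP)>d(z,o)/2\}$ has expected area
\[
  \int_0^\infty e^{-2\pi\lambda(\cosh(r/2)-1)}\,2\pi\sinh r\,dr<\infty .
\]
If $z$ is within distance $1$ of a cell $C(x)$, then
$d(z,\PPP)\ge d(z,x)-2$, so $z\in W$ as soon as $z$ is far enough from $o$.
Thus the $1$-neighborhood of every cell has finite area, which is impossible
for an unbounded set.
\end{proof}

The cells are convex. Only finitely many of them meet the disk of radius $r$
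about $o$, since their nuclei lie within $2r$ of $o$. Almost surely no four
nuclei lie on a circle, because circles have zero area. So the cells are compact
convex polygons, three of them meet at each corner, and \emph{two nuclei are
adjacent in $\HPV$ exactly when their cells intersect}.

\subsection{Properties of dyadic boxes}

Partition $\Htwo$ into the \emph{boxes}
\[
  Q_{j,k}=[k2^j,(k+1)2^j)\times[2^j,2^{j+1}),\qquad j,k\in\mathbb{Z}.
\]
Each has area $1/2$. For $m\ge0$, the \emph{$m$-descendants} of $Q_{j,k}$ are
the $2^m$ boxes lying $m$ rows directly below it, that is, the $Q_{j-m,l}$ with
$k2^m\le l<(k+1)2^m$. Distinct boxes have no $m$-descendant in common. If $Q'$
is an $m$-descendant of $Q$, then
\begin{equation}\label{eq:descend}
  d(z,z')\le m+2\qquad\text{for all }z\in Q,\ z'\in Q'.
\end{equation}
Indeed, one can reach $z'$ from $z$ by a horizontal segment of length at most
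$1$ followed by a vertical segment of length at most $(m+1)\log2$. Taking $m=0$
shows that boxes have diameter at most $2$.

Call two boxes \emph{adjacent} if their closures meet. A box has eight
neighbors: two above it, two beside it and four below it. An \emph{animal} is a
finite connected set of boxes that includes $Q_{0,0}$, the box containing $o$.
There are at most $64^n$ animals with $n$ boxes, since touring a spanning tree
exhibits each as the range of a walk of $2(n-1)$ steps from $Q_{0,0}$.

\subsection{Probabilistic estimate}

Put $\theta=(1+e^{-\lambda/2})/2<1$, and from now on let $m$ be the least
positive integer for which
\[
  q:=64\,e^{\lambda/2}\,\theta^{2^m-1}<1 .
\]
The \emph{shadow} $A^*$ of an animal $A$ is the set of boxes outside $A$ that
are $m$-descendants of boxes of $A$. As $A$ has $2^m|A|$ such descendants in
all,
\begin{equation}\label{eq:shadow}
  |A^*|\ge(2^m-1)|A|.
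\end{equation}
Let $N(A)$ be the number of nuclei in the boxes of $A$. Let $Y(A)$ be the number
of boxes of $A^*$ that contain at least one nucleus.

\begin{lemma}\label{lem:moment}
Almost surely, $N(A)\le Y(A)$ for all but finitely many animals $A$.
\end{lemma}

\begin{proof}
Fix an animal $A$ with $n$ boxes. The variable $N(A)-1$ is Poisson with mean
$\lambda n/2$, and $Y(A)$ is binomial with parameters $|A^*|$ and
$1-e^{-\lambda/2}$. They are independent, since $A$ and $A^*$ are disjoint. By
\eqref{eq:shadow},
\[
  \Exp\,2^{N(A)-Y(A)}=2e^{\lambda n/2}\,\theta^{|A^*|}\le2(q/64)^n .
\]
Summing over all animals,
\[
  \Exp\sum_A2^{N(A)-Y(A)}\le2\sum_{n\ge1}q^n<\infty .
\]
So the series on the left converges almost surely, and only finitely many of
its terms exceed $1$.
\end{proof}

\subsection{Core geometric estimate}

\begin{lemma}\label{lem:geometry}
Let $S$ be a finite nonempty set of nuclei and let $U=\bigcup_{x\in S}C(x)$. If
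a nucleus $p\notin S$ is within distance $r$ of $U$, then it is within distance
$2r$ of a point of $\din S$.
\end{lemma}

\begin{proof}
Join $p$ to a point of $U$ by a geodesic segment of length at most $r$. The
closed sets $U$ and $\bigcup_{y\in\PPP\setminus S}C(y)$ cover this segment, and
both meet it. So the segment contains a point $u\in C(x)\cap C(y)$ with
$x\in S$ and $y\notin S$. Then $x$ and $y$ are adjacent, and $x\in\din S$. Since
$u\in C(x)$ and $p$ is a nucleus, $d(u,x)\le d(u,p)\le r$. Hence
$d(p,x)\le2r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:final}

Let $k_0$ be the largest value of $N(A)$ among the finitely many exceptional
animals of Lemma~\ref{lem:moment}, or $0$ if there are none. Let $S\ni o$ be
finite and connected, with $|S|>k_0$. The union $U$ of its cells is compact and
connected, and it contains $S$.

Let $A$ be the finite set of boxes that meet $U$. It includes $Q_{0,0}$. If $A$
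could be split into two nonempty classes with no adjacency between them, the
closures of their unions would disconnect $U$. So $A$ is an animal. It is not
exceptional, because $N(A)\ge|S|>k_0$. Thus
\[
  |S|\le N(A)\le Y(A).
\]

Now let $Q\in A^*$ be a box containing a nucleus $p$. As $Q\notin A$, it is
disjoint from $U$, so $p\notin S$. As $Q$ is an $m$-descendant of a box meeting
$U$, \eqref{eq:descend} puts $p$ within distance $m+2$ of $U$. By
Lemma~\ref{lem:geometry}, $p$ is within distance $2m+4$ of some $x\in\din S$,
and so $Q$ lies in the closed disk of radius $2m+6$ about $x$.

We have placed $Y(A)$ disjoint boxes of area $1/2$ inside $|\din S|$ disks of
radius $2m+6$. Comparing areas,
\[
  |S|\le Y(A)\le2\pi e^{2m+6}\,|\din S| .
\]
This is the proposition, with $K=2\pi e^{2m+6}$. The proof of
Theorem~\ref{thm:main} is complete. \qed

\section{Miscellaneous extensions}

\begin{remark}
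Theorem~\ref{thm:main} holds with the same constant for the two variants in
\cite[Remark 1.6]{BPP}: the unconditioned Poisson process, and the process
conditioned to have a corner of the tessellation at $o$. More generally, replace
the added nucleus $o$ by any finite set of added nuclei, possibly empty or
depending on the Poisson points, such that no four nuclei lie on a circle. This
does not enlarge the set $W$ of Lemma~\ref{lem:bounded} or decrease any $Y(A)$,
and it increases $N(A)$ by an amount bounded uniformly in $A$. So the series in
Lemma~\ref{lem:moment} still converges. The rest of the proof applies with the
root at a nucleus whose cell contains $o$.
\end{remark}

In other spaces, only the boxes and the shadow need to be redefined.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\mu$ for Riemannian volume, and $E^r$ for the closed $r$-neighborhood of
a compact set $E$. Applying the Cheeger hypothesis to
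$f=\max(0,1-d(\cdot,E)/r)$ gives
\begin{equation}\label{eq:cheeger}
  \mu(E^r)\ge hr\,\mu(E).
\end{equation}
Iterating this with $r=2/h$ shows that the volume $v(r)$ of a ball of radius $r$
grows at least exponentially. It grows at most exponentially by Bishop's volume
comparison, as $\M$ has bounded curvature. So
$\int_{\M}e^{-\lambda v(d(z,o)/2)}\,d\mu(z)<\infty$, and the proof of
Lemma~\ref{lem:bounded} shows that all cells are compact. Each cell is
connected, since it contains every minimizing geodesic from its nucleus to one
of its points. Lemma~\ref{lem:geometry} holds with the same proof.

As boxes, take the Voronoi cells of a fixed maximal $1$-separated subset of
$\M$, with ties broken by an enumeration so that they partition $\M$. They have
diameter at most $2$ and volume between $a=v(1/2)$ and $b=v(1)$. Hence each box
has at most $D$ neighbors for some constant $D$, and there are at most $D^{2n}$
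animals with $n$ boxes. Put $\theta=(1+e^{-\lambda a})/2$, and fix $r$ so large
that
\[
  q:=D^2e^{\lambda b}\,\theta^{hra/b-1}<1 .
\]
For an animal $A$, let $E$ be the closure of its union, and let $A^*$ be the set
of boxes outside $A$ that meet $E^r$. By \eqref{eq:cheeger},
$b(|A|+|A^*|)\ge hra|A|$. Therefore
\[
  \Exp\,2^{N(A)-Y(A)}\le2e^{\lambda b|A|}\,\theta^{|A^*|}\le2(q/D^2)^{|A|},
\]
and Lemma~\ref{lem:moment} follows as before.

Define $k_0$, $U$ and $A$ as in Section~\ref{sec:final}, so that
$|S|\le Y(A)$ when $|S|>k_0$. A nucleus in a box of $A^*$ lies outside $S$ and
within distance $r+4$ of $U$. By Lemma~\ref{lem:geometry}, its box is contained
in the ball of radius $2r+10$ about some point of $\din S$. Comparing volumes
gives $|S|\le a^{-1}v(2r+10)\,|\din S|$.
\end{proof}

\end{document}
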